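\documentclass[a4paper,10pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{defn*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gain}{\operatorname{gain}}

\title{On the maximal anti-Ramsey function of cycles of unrestricted length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,e,H)$ be the fewest colors with which some $n$-vertex graph with at least $e$ edges can be edge-colored so that all copies of $H$ are rainbow. Buci\'c, Chen, and Ma found $f(n,e,C_{2k+1})$ asymptotically for fixed $k\ge4$, and Shen and Zhang found it exactly for fixed $k\ge 3$ and $n$ large in terms of $k$. We remove all dependence of $n$ on $k$. For every $k$ above an absolute constant, we determine $f(n,e,C_{2k+1})$ exactly for all $n$ and all $e$, up to and including Hamilton cycles. This leaves only finitely many values with $k\ge3$ unknown. New optimal colorings appear when the length of the cycle is close to $n$ or to $2n/3$. It follows that
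$$f(n,e,C_{2k+1})=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+O(n^{3/2})$$
uniformly over all $k\ge4$ and $\ex(n,C_{2k+1})<e\le\binom n2$, and that the exponent $3/2$ is optimal. We also obtain the exact value for long even cycles when $e>n^2/4$.
\end{abstract}

\section{Introduction}
\noindent Ramsey-type theorems say that a dense graph cannot be colored with few colors without creating coincidences among the colors. The mildest coincidence one can ask for is a copy of a given graph $H$ that is not \emph{rainbow}, that is, a copy in which two edges have the same color. Burr, Erd\H{o}s, Graham, and S\'os \cite{BEGS} measured the cost of avoiding even this by the following \emph{maximal anti-Ramsey function}.

\begin{defn*}
For a graph $H$, let $f(n,e,H)$ be the least number of colors in an edge-coloring that makes all copies of $H$ rainbow, minimized over all graphs with $n$ vertices and at least $e$ edges.
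\end{defn*}

One color suffices as long as $e$ is at most the Tur\'an number $\ex(n,H)$. It was conjectured in \cite{BEGS} that for $H=C_{2k+1}$ with fixed $k\ge3$, one further edge raises the function to $n^2/8+o(n^2)$. Buci\'c, Chen, and Ma \cite{BCM} proved this for $k\ge4$ by showing that, for fixed $k\ge 4$ and all $n^2/4<e\le\binom n2$,
\begin{equation}\label{eq:BCM}
f(n,e,C_{2k+1})=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+o(n^2).
\end{equation}
The conjecture for $C_7$ was then settled by Shahab \cite{Sh} and by Plasma AI \cite{Pl}. Davis \cite{Da1} found the asymptotics for $C_7$ at all densities, where \eqref{eq:BCM} no longer holds. Davis \cite{Da2} also found the exact value when $7\le 2k+1\le cn$ and $1\le e-\lfloor n^2/4\rfloor\le cn$, for some absolute $c>0$. (Our account of \cite{Da1,Da2,Pl} follows \cite{SZ}.) Most recently, Shen and Zhang \cite{SZ} found the exact value for every fixed $k\ge3$, all large $n$, and all $e$. To state their result for $k\ge4$, put $M:=\binom n2-e$ and let $q$ be the least positive integer with $M<q(n-1-q)$. If $e>n^2/4$, then
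$$q=\left\lfloor\frac{n+1}2-\sqrt{e-\frac{n^2-1}{4}}\right\rfloor\le\frac{n-1}2 .$$

\begin{theorem}[{\cite[Theorem 2]{SZ}}]\label{thm:SZ}
Fix $k\ge4$, and let $n$ be sufficiently large in terms of $k$. For $n^2/4<e\le\binom n2$ we have $f(n,e,C_{2k+1})=e-\binom q2-\eta$. Here $\eta=1$ if $M=n-3$ or $4n-24\le M\le4n-21$; $\eta=2$ if $2n-8\le M\le 2n-7$ or $3n-15\le M\le3n-13$; and $\eta=0$ otherwise.
\end{theorem}

In all of these results the cycle is short compared with $n$. The underlying Tur\'an problem, on the other hand, is solved for all lengths. By work of Bondy and Woodall (see F\"uredi and Gunderson \cite{FG}), for $k\ge2$ we have $\ex(n,C_{2k+1})=\lfloor n^2/4\rfloor$ if $n\ge4k-2$, and
\begin{equation}\label{eq:ex}
\ex(n,C_{2k+1})=\binom n2-(n-2k)(2k-1)\qquad\text{if }2k+1\le n\le4k-1 .
\end{equation}

We solve the maximal anti-Ramsey problem with no relation assumed between $n$ and the length $\ell$ of the cycle. The \emph{saving} of a coloring is the number of edges minus the number of colors. Table~\ref{tab} lists graphs that have a coloring with the stated saving in which every $C_\ell$ is rainbow. Call a row \emph{available} if its condition holds and its graph has at most $M$ non-edges; row (1) is always available. Let $S(n,e,\ell)$ be the largest saving in an available row.

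\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cllll}
\toprule
Row & Condition & Graph & Non-edges & Saving\\
\midrule
(1) & none & $K_1\vee(K_{q-1}\cup K_{n-q})$ & $(q-1)(n-q)$ & $\binom q2$\\
(2) & $1\le a\le4$ & $K_2\vee(K_a\cup K_{n-2-a})$ & $a(n-2-a)$ & $2a-1$\\
\midrule
(3) & $n\le2\ell-4$ & $K_2\vee(K_{n-\ell+1}\cup K_{\ell-3})$ & $(n-\ell+1)(\ell-3)$ & $2n-7$\\
(4) & $n\le\ell+1$ & $K_3\vee(K_{n-\ell+1}\cup K_{\ell-4})$ & $(n-\ell+1)(\ell-4)$ & $2$\\
\midrule
(5) & $\ell=2k+1$ & $K_{k+1}\vee\overline K_{n-k-1}$ & $\binom{n-k-1}2$ & $\binom{k+1}2-1$\\
(6) & $\ell=2k+1$ & (5) with a leaf & $\binom{n-k-1}2+k$ & $\binom{k+1}2$\\
(7) & $\ell=2k+1$ & (5) with twins of degree two & $\binom{n-k-1}2+2k-2$ & $\binom{k+1}2+1$\\
(8) & $\ell=2k+1$ & $K_k\vee(K_2\cup\overline K_{n-k-2})$ & $\binom{n-k}2-1$ & $\binom k2+2k-2$\\
(9) & $\ell=2k$ & $K_k\vee(K_2\cup\overline K_{n-k-2})$ & $\binom{n-k}2-1$ & $\binom k2-1$\\
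(10) & $\ell=2k$ & $K_k\vee\overline K_{n-k}$ & $\binom{n-k}2$ & $\binom k2$\\
\bottomrule
\end{tabular}
\caption{The constructions. In (6), one vertex of the independent set of (5) keeps only one of its edges. In (7), two such vertices keep only their edges to the same two vertices of the clique.}
\label{tab}
\end{table}

\begin{theorem}\label{main}
There is an absolute constant $\ell_0$ such that for all $n\ge\ell\ge\ell_0$ and all $e$ with $\max\{n^2/4,\ex(n,C_\ell)\}<e\le\binom n2$, we have
$$f(n,e,C_\ell)=e-S(n,e,\ell).$$
\end{theorem}

\noindent For odd $\ell$ this covers every non-trivial value of $e$. The proof does not use Theorem~\ref{thm:SZ}. Using that theorem for the finitely many odd lengths below $\ell_0$, we get the following exact and uniform version of~\eqref{eq:BCM}.

\begin{corollary}\label{cor}
There is an absolute constant $n_0$ such that for all $n\ge n_0$, all $k\ge4$, and all $\ex(n,C_{2k+1})<e\le\binom n2$,
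$$f(n,e,C_{2k+1})=e-S(n,e,2k+1)=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+O(n^{3/2}).$$
The implied constant is absolute, and the error term cannot be replaced by $o(n^{3/2})$.
\end{corollary}

Rows (1) and (2) give the values in Theorem~\ref{thm:SZ}. The other rows matter just above the Tur\'an number, which is where the question of \cite{BEGS} was posed. Row (3) wins there when $n-\ell$ is below roughly $2\sqrt n$. For example, for large $n$,
$$f\left(n,\tbinom{n-1}2+2,C_n\right)=\tbinom{n-3}2+4,\qquad f\left(n,\tbinom{n-1}2+3,C_n\right)=\tbinom{n-1}2+1 .$$
Rows (5)--(10) matter when $\ell=2n/3+O(\sqrt n)$. They are far from any union of two cliques, and they can beat row (1) by order $n^{3/2}$.

\medskip
\noindent\textbf{Notation.} We write $\vee$ for the join and $\cup$ for the disjoint union of graphs, and $\overline K_a$ for the edgeless graph on $a$ vertices. As usual, $N(\cdot)$, $d(\cdot)$, $\delta(G)$, and $G[X]$ denote neighborhoods, degrees, the minimum degree, and induced subgraphs. A \emph{linear forest} is a union of vertex-disjoint paths, and its \emph{ends} are the ends of these paths. Two edges always form a linear forest, and three edges do so unless they form a star or a triangle. We set $k:=\lfloor\ell/2\rfloor$, and $\binom x2:=x(x-1)/2$ also for negative $x$.

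\medskip
\noindent\textbf{Organization.} Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:lemmas} contains the lemmas on cycles through two prescribed edges, and Section~\ref{sec:proof} deduces Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Proof sketch}\label{sec:sketch}
\noindent The upper bound amounts to checking Table~\ref{tab}. For the lower bound, we study a graph $G$ whose best coloring saves more than $\binom q2$. As in \cite{BCM,SZ}, we delete vertices of small degree and look for many edges of which any two lie on a common $C_\ell$. The new difficulty is that $\ell$ may equal the circumference of $G$, so these cycles cannot be built from a few short connections. There are three regimes.

If $q=o(n)$, the densest set $K$ of $n-q$ vertices is nearly complete, and a few paths with ends in $K$ can always be closed into a $C_\ell$ if there are enough vertices. The problem thus becomes one about connectivity. We split $G$ into a $3$-connected part containing $K$ and pieces attached along at most two vertices, and apply a theorem of Lov\'asz on cycles through three edges. This produces rows (2)--(4) (Lemma~\ref{lem:complete}).

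If $q$ is linear in $n$, we may assume that $\delta(G)\ge q$. We then use the connected matching method of \L uczak \cite{Lu} to put almost all edges pairwise on $\ell$-cycles. This fails only if the reduced graph has no large fractional matching, which forces $\ell\approx2n/3$ and makes $G$ close to $K_k\vee\overline K_{n-k}$ (Lemma~\ref{lem:linear}).

In that last case, let $R$ be the set playing the role of the clique. A cycle through all of $R$ has length $2|R|$, plus the number of its edges avoiding $R$, minus the number of its edges inside $R$. This identity determines $|R|$ up to one vertex, and a short case analysis produces rows (5)--(10) (Lemma~\ref{lem:split}).

\section{Preliminary lemmas on cycles through two edges}\label{sec:lemmas}
\noindent Two edges of $G$ \emph{conflict} if some $C_\ell$ in $G$ contains both. Let $s(G)$ be the largest saving of a coloring of $G$ in which every $C_\ell$ is rainbow. We bound it as in \cite{SZ}: if we can \emph{discard} $b$ edges so that the \emph{retained} edges pairwise conflict, then $s(G)\le b$. The cycles that witness the conflicts may use discarded edges.

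Let $G$ have $n$ vertices and $M$ non-edges, and let $q$ be an integer. We call the pair $(G,q)$ \emph{bad} if
$$1\le q\le\frac{n-1}2,\qquad \ell\le n-q+1,\qquad e(G)>\frac{n^2}4,\qquad M<q(n-1-q),\qquad s(G)>\binom q2 .$$
Here $q$ need not be the least integer satisfying the fourth condition.

\begin{lemma}\label{lem:delete}
If $(G,q)$ is bad, $q\ge2$, and $d(v)\le q-1$, then $(G-v,q-1)$ is bad.
\end{lemma}
\begin{proof}
The first two conditions are clear. We have $e(G-v)>n^2/4-(n-3)/2>(n-1)^2/4$, and $G-v$ has at most $M-(n-q)<(q-1)(n-1-q)$ non-edges. Restricting an optimal coloring of $G$ gives $s(G-v)\ge s(G)-d(v)>\binom{q-1}2$.
\end{proof}

The next statement is due to Lov\'asz \cite[Problem 6.67]{Lo} when the three edges are pairwise disjoint. The other cases are immediate from Menger's theorem.

\begin{lemma}\label{lem:lovasz}
Three edges of a $3$-connected graph lie on a common cycle, unless all three share a vertex or their removal disconnects the graph.
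\end{lemma}

We first apply it to a dense piece attached along two vertices.

\begin{lemma}\label{lem:piece}
Let $F$ be a graph on $Q\cup\{x,y\}$, where $x,y\notin Q$ and $|Q|=a\ge1$, in which more than $\binom{a+1}2$ edges meet $Q$. Then one can discard at most $2a-2$ of the edges meeting $Q$ so that any one or two of the others lie on an $x$--$y$ path.
\end{lemma}
\begin{proof}
We may assume that $xy$ is an edge. Then $F$ has at most $a-1$ non-edges. We use induction on $a$; the case $a=1$ is trivial.

Suppose that $F$ is $3$-connected. Keep one edge from $x$ to $Q$ and one from $y$ to $Q$, and discard the other edges from $\{x,y\}$ to $Q$. No vertex lies in $xy$ and in two retained edges meeting $Q$. If removing three such edges disconnected $F$, they would therefore form a cut with at least two vertices on each side, and $F$ would have at least $2a-3$ non-edges. This is impossible for $a\ge3$, and also for $a=2$, where $F=K_4$. So Lemma~\ref{lem:lovasz} gives the required path.

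Otherwise two vertices separate the remaining $a$ vertices. As there are at most $a-1$ non-edges, $F$ consists of a clique and a vertex $v$ of degree two. If $v\in Q$, discard its two edges and apply induction to $F-v$. If, say, $v=x$ and $N(x)=\{y,z\}$, discard $yz$, apply induction to $F-x$ with $z$ in the role of $x$, and prefix the resulting paths with $xz$.
\end{proof}

The remaining three lemmas concern sequences of bad pairs with $\ell\to\infty$. Asymptotic notation refers to such a sequence. We pass to subsequences freely, and each conclusion is asserted along a subsequence. We start with nearly complete graphs.

\begin{lemma}\label{lem:complete}
If $(G,q)$ is bad and $q=o(n)$, then one of the following holds.
\begin{enumerate}[(a)]
\item $M\ge q(n-2-q)$ and $s(G)\le2q-1$.
\item $\ell=n-q+1$, $M\ge q(n-2-q)$, and $s(G)\le2n-7$.
\item $\ell=n-q+1$, $M\ge q(n-3-q)$, and $s(G)\le2$.
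\end{enumerate}
\end{lemma}
\begin{proof}
Call the pair \emph{tight} if $\ell=n-q+1$. It suffices to treat pairs that are tight, or have $q\le5$, or have $\delta(G)\ge q$. Indeed, Lemma~\ref{lem:delete} reduces any other pair to a non-tight bad pair with $q=5$ or with $\delta(G)\ge q>5$. Such a pair satisfies none of (a)--(c), because $2q-1<\binom q2$ for $q\ge5$, so the treated cases show that it does not exist.

Let $K$ be a set of $n-q$ vertices spanning as many edges as possible. Put $P:=V(G)\setminus K$ and $\delta_K:=\delta(G[K])$. Every vertex of $P$ has at most $\delta_K+1$ neighbors in $K$, as otherwise we could exchange it for a vertex of minimum degree in $G[K]$. So the number of non-edges inside $K$ is at most $M-q(n-q-\delta_K-1)<q\delta_K$. Call a vertex of $K$ \emph{poor} if it has at least $n/10$ non-neighbors in $K$, and \emph{rich} otherwise. There are at most $20q\delta_K/n=o(\delta_K)$ poor vertices. In particular $\delta_K\to\infty$, whether or not a poor vertex exists.

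An \emph{ear system} is a linear forest with all its ends in $K$. Cutting it at its vertices in $K$ divides it into paths, which we call \emph{segments}. Any union of segments is again an ear system.

\begin{claim}\label{cl:ear}
Let $g,g'$ be two edges of an ear system $L$. If $(G,q)$ is not tight, or if $L$ meets $P$, then $g$ and $g'$ conflict.
\end{claim}
\begin{proof}
We first arrange that $L$ has at most three segments, that $|V(L)|\le\ell/2$, and that $|K\cup V(L)|\ge\ell$. If the pair is tight or $q\le5$, keep only the segments containing $g$ and $g'$ and, in the tight case, one segment meeting $P$. This leaves at most $q+6\le\ell/2$ vertices.

Otherwise $|K|\ge\ell$ and $\delta(G)\ge q$. Choose an ear system through $g,g'$ with the fewest vertices in $P$, and keep only the segments containing $g$ and $g'$. Suppose it has more than $100$ vertices. Then it has a subpath on ten vertices of $P$ that is disjoint from $g$ and $g'$, and this subpath is induced by minimality. Each of its vertices has at most $q-8$ neighbors in $P$, and hence at least eight in $K$. Delete an inner vertex of the subpath and join its two neighbors on it to two new vertices of $K$. This contradicts minimality, so $|V(L)|\le100\le\ell/2$.

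Now extend $L$ at each end by a new rich vertex. If $\ell\le n/2$, we use the fact that any two rich vertices have at least $0.7n$ common rich neighbors. Join the paths into one, extend it greedily through rich vertices until it has $\ell-1$ vertices, and close it through a common neighbor of its ends.

If $\ell>n/2$, add for each unused poor vertex a path of length two centered at it, with new rich ends. This is possible since only $o(\delta_K)$ vertices of $K$ are used. The resulting linear forest $L'$ has $o(n)$ vertices. Add rich vertices until there are exactly $\ell$ vertices. Order them cyclically as $v_1,\dots,v_\ell$ so that the edges of $L'$ join consecutive vertices and as few consecutive pairs as possible are non-edges. Every consecutive pair outside $L'$ consists of rich vertices. Suppose that $v_1v_2$ is a non-edge. Since $\ell>n/5+o(n)$, there is $3\le i<\ell$ such that $v_iv_{i+1}\notin E(L')$ and $v_1v_i,v_2v_{i+1}\in E(G)$. Reversing $v_2,\dots,v_i$, as in the usual proof of Ore's theorem, gives a better order. Hence $v_1\dots v_\ell$ is a cycle of $G$.
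\end{proof}

Next we decompose $G$ along its small cuts, in the manner of Tutte's decomposition into $3$-connected parts. Let $T\supseteq K$ be the set of vertices $v$ that have a path to $K$ after the deletion of any two vertices other than $v$. Every component of $G-T$ has at most two neighbors in $T$. Otherwise some vertex of the component would have three paths to distinct vertices of $T$, disjoint apart from their start, and so would itself lie in $T$.

A \emph{piece} is the union of all components of $G-T$ with a given neighborhood. Let $G^\circ$ be obtained from $G[T]$ by making $K$ complete and joining the two neighbors of every piece that has two. After the deletion of any two vertices of $G^\circ$, all other vertices still have a path to the clique $K$. So $G^\circ$ is $3$-connected.

Let the pieces be $Q_1,\dots,Q_c$, of sizes $a_1,\dots,a_c$. Call $Q_i$ \emph{dense} if more than $\binom{a_i+1}2$ edges meet it. If $Q_i$ is not dense, discard all edges meeting it. If $Q_i$ is dense, it has two neighbors $x,y$; discard the edges given by Lemma~\ref{lem:piece}, and also $xy$ if it is an edge. A dense piece thus costs at most $2a_i-1\le\binom{a_i+1}2$ edges.

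\begin{claim}\label{cl:torso}
Any two retained edges lie in a common ear system.
\end{claim}
\begin{proof}
Represent a retained edge inside $T$ by itself, and a retained edge meeting a piece by the edge of $G^\circ$ joining the two neighbors of that piece. Two retained edges have the same representative only if they meet the same piece.

Given retained edges $g,g'$, take two edges of $G^\circ$ that include their representatives, and a third edge of $G^\circ[K]$ disjoint from both. The third edge lies in no small edge cut, so Lemma~\ref{lem:lovasz} gives a cycle through all three. Delete the third edge and keep only the segments containing the representatives. Every remaining edge that is not a retained edge of $G[T]$ joins the two neighbors of a piece. Replace it by a path through that piece, chosen to contain those of $g,g'$ that meet the piece. Different edges use different pieces, so the result is an ear system of $G$.
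\end{proof}

By the two claims, two retained edges can fail to conflict only if $(G,q)$ is tight and both edges lie inside $K$. Put $a:=\sum a_i$. The number $b$ of discarded edges satisfies $b\le\binom{a+1}2$. The number of edges meeting the pieces is at most
\begin{equation}\label{eq:pieces}
\sum_i\left(\binom{a_i}2+2a_i\right)=\binom{a+1}2+a-\sum_{i<j}a_ia_j,
\end{equation}
while the number $h$ of edges meeting $P$ satisfies
\begin{equation}\label{eq:h}
h\ge\binom{q+1}2+q(n-1-q)-M>\binom{q+1}2 .
\end{equation}

\noindent\textbf{\underline{Case 1.}} $T=K$.

Here $a=q$, so \eqref{eq:pieces} and \eqref{eq:h} give $M\ge q(n-2-q)$ and $\sum_{i<j}a_ia_j\le q-1$. Hence either there is a single piece, or there are two pieces, of sizes $q-1$ and $1$, and the bound \eqref{eq:pieces} is attained. Either way all pieces are dense, so $b\le2q-1$. If the pair is not tight, this gives (a).

If it is tight, let $x,y$ be the neighbors of $Q_1$, and fix distinct $x',y'\in K\setminus\{x,y\}$. Discard also all edges of $G[K]$ at $x$ or $y$ other than $xx'$ and $yy'$. These are at most $2(n-q-3)$ further edges. Any two retained edges inside $K$ now form an ear system together with an $x$--$y$ path through $Q_1$, so they conflict. Thus $s(G)\le2q-1+2(n-q-3)=2n-7$, which gives (b).

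\medskip
\noindent\textbf{\underline{Case 2.}} $T\ne K$.

Here $b\le\binom q2<s(G)$. So the pair is tight, and some two retained edges $g,g'$ inside $K$ do not conflict. By Menger's theorem, every $v\in T\setminus K$ has three paths to distinct vertices $x,y,z\in K$ that are disjoint apart from $v$ and have no other vertex in $K$. By Claim~\ref{cl:ear}, none of the pairs $xy,yz,xz$ forms a three-edge linear forest with $g$ and $g'$. Therefore $g=uu'$ and $g'=uu''$ share a vertex, and each of $xy,yz,xz$ contains $u$ or equals $u'u''$. This forces $\{x,y,z\}=\{u,u',u''\}$.

It follows that all non-conflicting pairs of retained edges lie in one triangle, so $s(G)\le b+2$. It also follows that every vertex of $T\setminus K$ has at most three neighbors in $K$.

If $a=0$, these two facts give (c). If $1\le a\le q-2$, then $s(G)\le\binom{q-1}2+2\le\binom q2$, a contradiction. Finally, let $a=q-1\ge1$. By \eqref{eq:pieces} we have $h\le\binom{q+1}2+2-\sum_{i<j}a_ia_j$. Together with \eqref{eq:h}, this gives $M\ge q(n-2-q)$ and $\sum_{i<j}a_ia_j\le1$. If $q\ge4$, there is thus a single piece. It meets at least $h-3>\binom q2$ edges, so it is dense and $b\le2q-3$. If $q\le3$, then $b\le3$. In both cases $s(G)=o(n)$, and (b) holds.
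\end{proof}

We turn to graphs of linear minimum degree. Say that $G$ is \emph{almost split} if $\ell=(2/3+o(1))n$ and $G$ can be turned into $K_k\vee\overline K_{n-k}$ by changing $o(n^2)$ pairs.

\begin{lemma}\label{lem:linear}
If $(G,q)$ is bad, $q=\Omega(n)$, and $\delta(G)\ge q$, then $G$ is almost split.
\end{lemma}
\begin{proof}
Let $q/n\to\alpha\in(0,1/2]$ and $\ell/n\to\lambda\le1-\alpha$. The graph $G$ is not bipartite, as $e(G)>n^2/4$. It is $2$-connected, since otherwise deleting a vertex would leave two parts of size at least $q$ with no edges between them, giving $M\ge q(n-1-q)$.

We apply the degree form of Szemer\'edi's regularity lemma \cite[Theorem 1.10]{KS} with density parameter $\rho$ and $\eps=\rho^3$. It gives a partition $V_0,V_1,\dots,V_t$, with $t$ bounded in terms of $\rho$, and a spanning subgraph $G'$ with the following properties. We have $|V_0|\le\eps n$. The sets $V_1,\dots,V_t$ have a common size $m\le\lceil\eps n\rceil$ and are independent in $G'$. Every degree drops by at most $(\rho+\eps)n$ in $G'$. Every pair $(V_i,V_j)$ with $1\le i<j\le t$ is $\eps$-regular in $G'$, of density $0$ or more than $\rho$. We let $\rho\to0$ so slowly that $t=o(\ell)$ and $t=o(\rho m)$.

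Let $\Gamma$ be the graph on $\{1,\dots,t\}$ formed by the pairs of positive density. Then
\begin{equation}\label{eq:reduced}
\delta(\Gamma)\ge(\alpha-o(1))t,\quad\text{and $\Gamma$ has at most $(\alpha(1-\alpha)+o(1))t^2$ non-edges.}
\end{equation}
For every vertex $v$ of $G$, choose $\pi(v)\ge1$ such that $v$ has at least $\alpha m/2$ neighbors of $G'$ in $V_{\pi(v)}$. If $v\in V_i$ with $i\ge1$, then $\pi(v)$ is adjacent to $i$ in $\Gamma$.

\begin{claim}\label{cl:walk}
Let $X$ be a set of at most $\rho m$ vertices, and let $u,v\in X$ be distinct. Let $i_1\dots i_h$, with $h\ge2$, be a walk in $\Gamma$ from $\pi(u)$ to $\pi(v)$ that visits no vertex more than $(1-3\rho)m$ times. Then $G$ has a path $uv_1\dots v_hv$ with $v_j\in V_{i_j}\setminus X$ for all $j$.
\end{claim}
\begin{proof}
Reserve a set $U_h$ of $\lceil\rho m\rceil$ neighbors of $v$ in $V_{i_h}\setminus X$. For $j<h$, let $U_j$ consist of the vertices of $V_{i_j}\setminus(X\cup U_h)$ not used before step $j$. Then $|U_j|\ge\rho m$, and $U_{j+1}$ does not depend on the choice made at step $j$. At step $j<h$, choose $v_j\in U_j$ adjacent to the previous vertex and with at least $(\rho-\eps)\rho m>\eps m$ neighbors in $U_{j+1}$. There are more than $\eps m$ candidates adjacent to the previous vertex, and regularity rules out at most $\eps m$ of them. Finally, take any neighbor $v_h\in U_h$ of $v_{h-1}$.
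\end{proof}

A \emph{frame} is a cyclic sequence of at most four vertex-disjoint paths $P_1,P_2,\dots$ of $G$, each of length one or two, together with connecting walks in $\Gamma$. The $i$th walk goes from $\pi(u)$ to $\pi(v)$, where $u$ is the last vertex of $P_i$ and $v$ is the first vertex of $P_{i+1}$. We require that each walk has between $2$ and $O(t)$ vertices, counted with repetitions; that each component of $\Gamma$ is covered by a single one of the walks; and that the total number of vertices on the paths and walks has the parity of $\ell$.

\begin{claim}\label{cl:frame}
There is a set $Z$ of at most four vertices such that any two edges of $G'-V_0-Z$ lie on the paths of a frame.
\end{claim}
\begin{proof}
The two edges form one or two paths, and $\pi$ maps each of these into one component of $\Gamma$. A connected non-bipartite graph has covering walks of both parities and of linear length between any two vertices. So if $\Gamma$ is connected and not bipartite, we can take $Z=\emptyset$.

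Suppose that $\Gamma$ is connected and bipartite. Since $G$ is not bipartite, it has an edge $xy$ with $\pi(x)$ and $\pi(y)$ in the same class of $\Gamma$. Take $Z=\{x,y\}$. Inserting $xy$ as a further path changes the parity of the total number of vertices, so both parities can be obtained.

Suppose that $\Gamma$ is disconnected. Every component has at least $(\alpha-o(1))t$ vertices. Three components would give at least $(\alpha(1-\alpha)+\alpha^2-o(1))t^2$ non-edges, so by \eqref{eq:reduced} there are exactly two. They are not both bipartite, as $e(\Gamma)\ge(1/4-o(1))t^2$. Their preimages under $\pi$ partition $V(G)$, and by $2$-connectivity there are two disjoint edges between the preimages. Let $Z$ be the set of their ends. Use these two edges to pass from one component to the other and back, and fix the parity in a non-bipartite component.
\end{proof}

Let $(w_{ij})$ be a maximum fractional matching of $\Gamma$, of total weight $\nu$, and suppose that $\lim2\nu/t>\lambda$. Given a frame, for each edge $ij$ of $\Gamma$ we may insert up to $\lfloor(1-4\rho)mw_{ij}\rfloor$ detours $iji$ into the walk covering its component. No vertex of $\Gamma$ is then visited more than $(1-3\rho)m$ times. Each detour adds two vertices, and together they can add $(2\nu/t-o(1))n>\ell$ vertices. Since the frame has $o(\ell)$ vertices, we can make the total exactly $\ell$.

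Now embed the walks by Claim~\ref{cl:walk}, starting with the unextended ones. The extended walks lie in different components of $\Gamma$, so they do not interfere with each other, and we obtain a $C_\ell$. By Claim~\ref{cl:frame}, the edges of $G'-V_0-Z$ pairwise conflict. Hence $s(G)=o(n^2)$, contrary to $s(G)>\binom q2$.

So $\lim2\nu/t\le\lambda$. By the fractional Tutte--Berge formula \cite[Section 2.2]{SU}, $\Gamma$ has an independent set $J$ with $|J|-|N(J)|=t-2\nu$. Let $|N(J)|/t\to x$ and $|J|/t\to y$. Then
$$y-x\ge1-\lambda\ge\alpha,\qquad x\ge\alpha,\qquad x+y\le1 .$$
In particular $\alpha\le1/3$ and $\alpha\le x\le(1-\alpha)/2$. Counting the non-edges that meet $J$, we get from \eqref{eq:reduced} that
$$\alpha(1-\alpha)\ge y\left(1-x-\frac y2\right)\ge(x+\alpha)\left(1-\frac{3x+\alpha}2\right)\ge\min\left\{2\alpha(1-2\alpha),\ \frac{(1+\alpha)^2}8\right\},$$
using monotonicity in $y$ and then concavity in $x$. The last two numbers exceed $\alpha(1-\alpha)$ by $\alpha(1-3\alpha)$ and $(1-3\alpha)^2/8$, respectively. Hence $\alpha=x=1/3$ and $y=\lambda=2/3$. The set $\bigcup_{i\in J}V_i$ has $(2/3+o(1))n$ vertices and spans $o(n^2)$ edges of $G$. As $M\le(2/9+o(1))n^2$, it contains all but $o(n^2)$ of the non-edges. So $G$ is almost split.
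\end{proof}

It remains to treat almost split graphs exactly. With $r^*:=\lceil\ell/2\rceil$, direct expansion gives
\begin{equation}\label{eq:window}
(n-\ell+1)(\ell-2)-1-\binom{n-r^*}2=
\begin{cases}
2k-2-\binom{n-3k}2&\text{if }\ell=2k+1,\\[2pt]
k-2-\binom{n-3k+2}2&\text{if }\ell=2k.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:split}
If $(G,q)$ is bad, $q=\Omega(n)$, and $G$ is almost split, then $n=3k+O(\sqrt n)$ and $s(G)\le S(n,e(G),\ell)$.
\end{lemma}
\begin{proof}
Put $\Lambda:=M-\binom{n-r^*}2$. Since $q\le n-\ell+1\le(n-1)/2$, we have $M<(n-\ell+1)(\ell-2)$. So $\Lambda$ is at most the quantity in \eqref{eq:window}.

Let $\gamma\to0$ so slowly that $\gamma^2n\to\infty$ and $G$ differs from $K_k\vee\overline K_{n-k}$ in at most $\gamma^4n^2$ pairs. Let $R_0$ and $I_0$ consist of the vertices of the clique and of the independent set, respectively, that lie in at most $\gamma^2n$ of these pairs. At most $2\gamma^2n$ vertices lie outside $R_0\cup I_0$.

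Let $R\supseteq R_0$ be the set of vertices with at least $\gamma n$ neighbors in $I_0$. Let $I\supseteq I_0$ be the set of vertices outside $R$ with at least $\gamma n$ neighbors in $R_0$, and let $W$ be the set of remaining vertices. Then $r:=|R|=k+O(\gamma^2n)$, the graph $G[I]$ has maximum degree at most $2\gamma n$, and the vertices of $W$ have degree at most $3\gamma n$ in $G$.

Call a linear forest $L$ with $O(\gamma^2n)$ edges \emph{anchored} if its ends lie in $R\cup I$. Let $\gain(L)$ be the number of its edges avoiding $R$ minus the number of its edges inside $R$.

\begin{claim}\label{cl:gain}
Every anchored $L$ with $\gain(L)\ge\ell-2r$ is contained in a $C_\ell$.
\end{claim}
\begin{proof}
Add disjoint edges on new vertices of $R_0$ until the gain equals $\ell-2r$. Add the unused vertices of $R\setminus R_0$ as one-vertex paths, each regarded as having two ends. Extend each end in $R\setminus R_0$ by a new vertex of $I_0$, and then each end in $I$ by a new vertex of $R_0$. This uses $o(\gamma n)$ vertices, so it can be done greedily.

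Add the unused vertices of $R_0$ as one-vertex paths. We now have at most $r$ paths, all with ends in $R_0$. Any two vertices of $R_0$ have $(2-o(1))k$ common neighbors in $I_0$, so we can join the paths cyclically through distinct new vertices of $I_0$. The cycle contains $R$ and has gain $\ell-2r$. Hence its length is $\ell$.
\end{proof}

If an anchored $L$ had gain at least $\ell+2-2r$, then Claim~\ref{cl:gain} would show that any two edges avoiding $W\cup V(L)$ conflict, and we would have $s(G)=o(n^2)$. Therefore
\begin{equation}\label{eq:gain}
\gain(L)\le\ell+1-2r\qquad\text{for every anchored }L .
\end{equation}
Taking $L$ empty gives $r\le r^*$. Taking $L$ to be a matching shows that $G[I]$ has matching number at most $2(r^*-r)+1$, so $e(G[I])=(r^*-r+1)\cdot o(n)$. Let $h\le3\gamma n|W|$ be the number of edges meeting $W$. Counting the non-edges outside $R$ and between $R$ and $W$ gives
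\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda&\ge(r^*-r)(n-r^*)+r|W|-h-e(G[I])\\
&\ge\bigl(2(r^*-r)+|W|\bigr)(1-o(1))k-o(n).
\end{split}
\end{equation}
Comparing this with \eqref{eq:window}, we obtain $n=3k+O(\sqrt n)$. Moreover, $2(r^*-r)+|W|$ is at most $2$ if $\ell$ is odd, and at most $1$ if $\ell$ is even. This leaves three cases.

\medskip
\noindent\textbf{\underline{Case 1.}} $\ell=2k+1$, $r=k+1$, and $|W|\le2$.

Gain $-1$ suffices in Claim~\ref{cl:gain}, and \eqref{eq:gain} forbids positive gain. So $I$ is independent, and
$$0\le(k+1)|W|-h\le\Lambda\le2k-2 .$$
In particular $h\ge4$ if $|W|=2$. Discard all edges inside $R$ except one whose ends have no neighbor in $W$. This costs at most $\binom{k+1}2-1$ edges. In two mutually exclusive situations we also discard all edges at one vertex of $W$, and then ignore that vertex.
\begin{enumerate}[(i)]
\item A vertex of $W$ has degree at most one. Then $\Lambda\ge k$, and we discard at most one edge. The other vertex of $W$, if there is one, has at least three neighbors in $R\cup I$.
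\item $W$ consists of two vertices of degree two with the same neighborhood. Then $\Lambda\ge2k-2$, and we discard the two edges at one of them.
\end{enumerate}
If (i) fails, then $W$ spans no edge, since $h\ge4$ would let us extend such an edge to an anchored path of length three and positive gain. So every remaining vertex of $W$ has at least two neighbors in $R\cup I$. All of these lie in $R$, again because positive gain is forbidden.

Take two retained edges. At each end in $W$ of the forest they form, add one more edge to $R$. No triangle arises, by the choice of the retained edge inside $R$. A four-cycle can be avoided, because (ii) has been dealt with. We obtain an anchored forest of gain at least $-1$, so the two edges conflict. Thus $s(G)$ is at most the saving of row (6) in situation (i), of row (7) in situation (ii), and of row (5) otherwise. In each case that row is available.

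\medskip
\noindent\textbf{\underline{Case 2.}} $\ell=2k+1$, $r=k$, and $W=\emptyset$.

Gain $1$ suffices in Claim~\ref{cl:gain}, and $\Lambda>0$ by \eqref{eq:Lambda}. By \eqref{eq:window} we have $M\le\binom{n-k}2-1-\binom{n-3k+1}2$, so $I$ spans an edge.

Suppose that $xy$ is the only such edge, so that row (8) is available. Discard all edges inside $R$, and all edges from $\{x,y\}$ to $R$ except two disjoint ones. Any two retained edges form, together with $xy$, a linear forest of gain $1$. Hence $s(G)\le\binom k2+2k-2$.

Now suppose that $I$ spans two edges $g_1,g_2$. Discard all edges inside $R$ except one, say $g_0$. If $g_1$ and $g_2$ share a vertex, discard also the edges from this vertex to $R$. Every retained \emph{cross} edge, that is, edge between $R$ and $I$, now meets at most one of $g_1,g_2$. We extend each pair of retained edges to a linear forest of positive gain as follows. To two cross edges, add one of $g_1,g_2$ that is disjoint from the first of them. To $g_0$ and a cross edge, add $g_1$ and $g_2$. To $g_0$ and an edge inside $I$, add a second edge inside $I$. All other pairs have positive gain already. Hence $s(G)\le\binom k2-1+k$, which is the saving of the available row (5).

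\medskip
\noindent\textbf{\underline{Case 3.}} $\ell=2k$, $r=k$, and $|W|\le1$.

Gain $0$ suffices in Claim~\ref{cl:gain}, and $e(G[I])\le1$ by \eqref{eq:gain}. Discard all edges inside $R$. If $W=\emptyset$, the retained edges pairwise conflict. Then either $I$ is independent and row (10) gives the bound, or $I$ spans one edge $g_1$. In the latter case we can restore an edge $g_0$ inside $R$, since $g_0$, $g_1$, and any retained edge form a linear forest of gain $0$. Then row (9) gives the bound.

Let $W=\{w\}$. Then $\Lambda>0$, so row (10) is available and we need $s(G)\le\binom k2$. Since $\Lambda\le k-2$, inequality \eqref{eq:Lambda} gives $d(w)+e(G[I])\ge2$. If $d(w)\le1$, then $I$ spans an edge, so we discard the edge at $w$ and restore $g_0$ as before.

If $d(w)\ge2$, any two retained edges extend to an anchored forest with no edge inside $R$, by adding an edge at $w$ if necessary. The only exception occurs when $N(w)=\{x,y\}$ and one of the two edges is $xy$. In that event $xy$ is not inside $R$, so the path $xwy$ has positive gain. Discard $xy$, and restore an edge $g_0$ inside $R$ that avoids $x$ and $y$. Then $g_0$, $xwy$, and any retained edge form an anchored forest of gain at least $0$. In all cases $s(G)\le\binom k2$.
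\end{proof}

\section{Rainbow cycles of unrestricted length}\label{sec:proof}
\noindent We now combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the upper bound, by describing the colorings in Table~\ref{tab}. Every edge that is not mentioned receives its own color.

In row (1), color the smaller block with distinct colors taken from the larger block.

In rows (2) and (3), let $\{x,y\}$ be the cut, and let $A,B$ be the two sides in the order listed. A cycle meeting both $A$ and $B$ avoids $xy$, and uses exactly one edge from each of $x,y$ to each of $A,B$. In row (2), every $C_\ell$ meeting $A$ also meets $B$. So one color serves for $xy$ and all $x$--$A$ edges, and another for all $y$--$A$ edges. In row (3), every $C_\ell$ meets both sides, so four colors serve for the $2n-3$ edges at $x$ and $y$.

In row (4), a cycle using two edges of the separating triangle meets at most one side, and so is shorter than $\ell$. Give this triangle one color.

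In rows (5)--(10), let $R$ be the first factor of the join. A $C_\ell$ with $b$ edges inside $R$ and $c$ edges avoiding $R$ satisfies $\ell\le2|R|-b+c$. In rows (5)--(7) and (9) this gives $b\le1$, so all edges inside $R$ can share one color. In row (6) the pendant edge receives that color too. In row (7) no $C_\ell$ contains both twins, so they can use the same two colors. In rows (8) and (10) we get $b=0$, so the edges inside $R$ need no new color. In row (8) every $C_\ell$ also contains the edge $xy$ outside $R$, so one color serves for all $x$--$R$ edges and one for all $y$--$R$ edges.

These colorings have the stated savings. In each of them, fewer than $n^2/4<e$ edges carry a repeated color. For an available row we can therefore delete uniquely colored edges until exactly $e$ edges remain, without changing the saving. Hence $f(n,e,C_\ell)\le e-S(n,e,\ell)$.

\medskip
For the lower bound, suppose that no $\ell_0$ works. Then there is a sequence of instances with $\ell\to\infty$, and graphs $G$ with $n$ vertices and exactly $e$ edges, such that $s(G)>S(n,e,\ell)$. Let $q$ be as in the introduction. The graph in row (1) has at least $e>\ex(n,C_\ell)$ edges, so it contains a $C_\ell$, and hence $\ell\le n-q+1$. Thus $(G,q)$ is bad.

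\medskip
\noindent\textbf{\underline{Case 1.}} $q=o(n)$.

Apply Lemma~\ref{lem:complete}, and recall that $s(G)>\binom q2$. In alternative (a) we have $q\le4$, and row (2) is available with $a=q$. In alternative (b), row (3) is available. In alternative (c) we have $q\le2$, and row (4) is available. Each gives $s(G)\le S(n,e,\ell)$, a contradiction.

\medskip
\noindent\textbf{\underline{Case 2.}} $q=\Omega(n)$.

Put $p:=\lceil n^{2/3}\rceil$. Starting from $G_0=G$, apply Lemma~\ref{lem:delete} repeatedly to obtain bad pairs $(G_i,q-i)$. Stop at the first $j$ with $\delta(G_j)\ge q-j$ or $q-j=p$. All these graphs have at least $n/2$ vertices. If $q-j=o(n)$, then Lemma~\ref{lem:complete} gives $s(G_j)\le2n<\binom p2\le\binom{q-j}2$, which is impossible. So $q-j=\Omega(n)$ and $\delta(G_j)\ge q-j$. By Lemma~\ref{lem:linear}, $G_j$ is almost split.

If $j\ge p$, then $G_{j-p}$ is almost split too. By Lemma~\ref{lem:split}, both $G_j$ and $G_{j-p}$ then have $3k+O(\sqrt n)$ vertices, although their orders differ by $p$. Hence $j<p$, and $G$ itself is almost split. Lemma~\ref{lem:split} now gives $s(G)\le S(n,e,\ell)$. This contradiction completes the proof.
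\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The hypothesis implies $n\ge2k+1$ and $e>n^2/4$. For $2k+1\ge\ell_0$, the first equality is Theorem~\ref{main}. For $9\le2k+1<\ell_0$ and large $n$, only rows (1) and (2) can be available. The savings $1,3,5,7$ of row (2) exceed $\binom q2$ exactly when $a=q$, and they do so by $1,2,2,1$, respectively. This happens for $a(n-2-a)\le M<a(n-1-a)$, so the first equality is Theorem~\ref{thm:SZ}.

Since $q=n/2-\sqrt{e-n^2/4}+O(1)$, we have
$$e-\binom q2=\frac e2+\frac n2\sqrt{e-\frac{n^2}4}+O(n).$$
Rows (2)--(4) save only $O(n)$. Suppose that one of rows (5)--(8) is available. Then $\binom{n-k-1}2\le M<n^2/4$, so $n\le4k-1$, and \eqref{eq:ex} gives $M<(n-2k)(2k-1)$. By \eqref{eq:window}, we get $n=3k+O(\sqrt n)$ and $M=(n-2k)(2k-1)-O(n)$. Hence $q=n-2k-O(1)=k+O(\sqrt n)$, and these rows save $\binom q2+O(n^{3/2})$. This proves the second equality.

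Finally, take $k$ large, $n=3k-\lfloor\sqrt k\rfloor$, and $M=\binom{n-k-1}2$. By \eqref{eq:window} we have $M<(n-2k)(2k-1)$. So $e>\ex(n,C_{2k+1})$ by \eqref{eq:ex}, and $q\le k-\lfloor\sqrt k\rfloor$. Row (5) then saves at least $\binom q2+(1-o(1))k^{3/2}$, so the error term is optimal.
\end{proof}

The constant $\ell_0$ depends on the regularity lemma, and we have not made it explicit. In particular, we do not know whether Table~\ref{tab} gives the right answer for the finitely many triples $(n,e,k)$ with $k\ge4$ that Corollary~\ref{cor} omits. Our argument also says nothing about $C_5$, or about even cycles when $e\le n^2/4$.

\end{document}
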